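\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[The Weak Domination Martingale Inequality]{A Short Proof of the
Weak Domination Martingale Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two real martingale difference sequences satisfy
$E[s_k\vee|e_k|]\le E[s_k\vee|d_k|]$ whenever $(s_k)$ is bounded,
nonnegative and predictable. Montgomery-Smith and Shen showed that then
\[ \Big\|\sum_{k=1}^n e_k\Big\|_p\le c_p\Big\|\sum_{k=1}^n d_k\Big\|_p,
\qquad 1<p<\infty. \]
We deduce this from Taylor's formula for $|z|^p$ in the plane, without
using any maximal, square function or decoupling inequality.
\end{abstract}
\maketitle

\section{Introduction}

Fix a probability space $(\Omega,\mathcal F,P)$, a filtration
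$(\mathcal F_k)_{k\ge0}$ and an exponent $1<p<\infty$. Given real
martingale difference sequences $(d_k)$ and $(e_k)$, write
$f_n=\sum_{k=1}^n d_k$ and $g_n=\sum_{k=1}^n e_k$, with $f_0=g_0=0$. We
are interested in conditions on the differences which force
\begin{equation}\label{main}
\|g_n\|_p\le c_p\|f_n\|_p \qquad (n\ge1).
\end{equation}
Burkholder obtained (\ref{main}) first for transforms by predictable
multipliers bounded by $1$ \cite{B1}, and then whenever $|e_k|\le|d_k|$
\cite{B3}. Hitczenko \cite{H} and Zinn \cite{Z} obtained it for
\emph{tangent} sequences, where $d_k$ and $e_k$ have the same conditional
law given $\mathcal F_{k-1}$. Kwapie\'n and Woyczy\'nski (see \cite{KW})
covered both situations with \emph{strong domination}, which asks that the
conditional tails of $|e_k|$ lie below those of $|d_k|$. Montgomery-Smith
and Shen \cite{MS} found that it suffices to compare the integrated tails.
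This condition is known as \emph{weak domination}, and our aim is a short
proof of their theorem.

\begin{thm}\label{t main}
Assume that
\begin{equation}\label{hyp}
E[s_k\vee|e_k|]\le E[s_k\vee|d_k|] \qquad (k\ge1)
\end{equation}
whenever $(s_k)$ is bounded, nonnegative and predictable. Then
\textup{(\ref{main})} holds with a constant $c_p$ that depends on $p$
alone.
\end{thm}

The argument in \cite{MS} represents the martingales on
$[0,1]^{\mathbb N}$, discretizes them, and uses Birkhoff's theorem on
doubly stochastic matrices to reach the inequalities for transforms and for
tangent sequences. For $p\ge2$ one can instead quote the
Burkholder--Rosenthal inequality \cite[Theorem~21.1]{B2}. A direct proof
for all $p$ is due to Os\c{e}kowski \cite{O}. It uses Burkholder's method,
in which special functions of two variables are constructed and the
required pointwise inequalities are verified for them. It applies in
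Hilbert space and gives constants of optimal order. It also gives Orlicz
norm estimates, which we do not consider.

The proof below needs no such construction and quotes no martingale
inequality. Put
\[ \phi(a,t)=t^2(a+t)^{p-2}\quad(a,t\ge0),\qquad \phi(0,0)=0. \]
Taylor's formula shows that the $p$th moment of a martingale $(Z_k)$ in the
Euclidean plane is comparable to
$\sum_k E\phi(|Z_{k-1}|,|Z_k-Z_{k-1}|)$. As $\phi$ is convex and increasing
in $t$, condition (\ref{hyp}) lets us replace $|e_k|$ by $|d_k|$ in the
second argument. The obstacle is the first argument, which is $|g_{k-1}|$
for one martingale and $|f_{k-1}|$ for the other. We remove it by passing
through $Z_k=(\lambda f_k,g_k)$, $\lambda\ge1$, whose length dominates both
$|f_k|$ and $|g_k|$.

The estimate for a single martingale is not new. For real martingales it is
the starting point of the proof of the square function inequality by Bogdan
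and Wi\c{e}cek \cite{BW}, which is the earlier work closest in method to
this note. The scalar form of Lemma~\ref{l taylor} is
\cite[Lemma~6]{BDL}, and the remainder for vectors is studied in
\cite{BGP}. Our contribution is the observation that the planar estimate
yields Theorem~\ref{t main} in a few lines. The use of $(\lambda f_k,g_k)$
is akin to the classical device of applying It\^o's formula to a power of
$M^2+\varepsilon\langle M\rangle$ for a continuous martingale $M$ (see
\cite[Section~3.3]{KS}).

\begin{rem}
Two variants of Theorem~\ref{t main} for martingales on
$[0,1]^{\mathbb N}$ appear in \cite{MS}. They regard $d_k$ and $e_k$ as
functions of the $k$th coordinate. One assumes
$\int_0^te_k^\#\le\int_0^td_k^\#$ for all $t$, where $v^\#$ is the
decreasing rearrangement of $|v|$. The other assumes that $e_k$ is the
image of $d_k$ under a linear contraction of both $L_1$ and $L_\infty$.
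Either assumption implies (\ref{hyp}), because for $s\ge0$
\[ \int_0^1(|v|-s)^+=\sup_{0\le t\le1}\Big(\int_0^tv^\#-st\Big)
=\inf_{\|b\|_\infty\le s}\|v-b\|_1 . \]
\end{rem}

\begin{rem}
All our proofs remain valid, with the same constants, for martingales in a
real Hilbert space $H$. One replaces $\mathbb R^2$ by $H\oplus H$ and reads
$d_k^2$, $e_k^2$ as $|d_k|^2$, $|e_k|^2$.
\end{rem}

Sections~\ref{s single} and~\ref{s general} contain the whole proof of
Theorem~\ref{t main}. Section~\ref{s const} is a supplement, showing that
the method loses nothing in the order of the constant.

\begin{thm}\label{t const}
In Theorem~\ref{t main} one may take $c_p=12/(p-1)$ for $p\le2$, and
$c_p=3p$ for $p>2$.
\end{thm}

These orders of growth, already attained in \cite{O}, cannot be improved,
since the best constant for transforms is $(p-1)\vee(p-1)^{-1}$ \cite{B3}.

\section{The Single Martingale Case}\label{s single}

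We regard $\mathbb R$ as a coordinate axis of $\mathbb R^2$, so that the
next statement includes real martingales.

\begin{pro}\label{p single}
There is $A=A(p)\ge1$ such that every $\mathbb R^2$-valued martingale
$(Z_k)_{k=0}^n$ in $L_p$, with $Z_0=0$ and differences $(h_k)$, satisfies
\[ A^{-1}E|Z_n|^p\le\sum_{k=1}^nE\phi(|Z_{k-1}|,|h_k|)\le A\,E|Z_n|^p. \]
\end{pro}

For $z,h\in\mathbb R^2$ consider the Taylor remainder
\[ R(z,h)=|z+h|^p-|z|^p-p|z|^{p-2}z\cdot h, \]
where $|z|^{p-2}z$ means $0$ at $z=0$.

\begin{lem}\label{l taylor}
There is $A=A(p)\ge1$ such that
\[ A^{-1}\phi(|z|,|h|)\le R(z,h)\le A\,\phi(|z|,|h|)
\qquad(z,h\in\mathbb R^2). \]
\end{lem}

\begin{proof}
We may assume that $h\ne0$ and, by homogeneity, that $|z|+|h|=1$. Then
$\phi(|z|,|h|)=|h|^2$. Let $s_0=\min\{1,|z|/|h|\}$. For $0\le s\le1$,
\begin{equation}\label{segment}
1\ge|z+sh|\ge\big||z|-s|h|\big|\ge(|z|\vee|h|)\,|s-s_0|
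\ge\tfrac12|s-s_0|.
\end{equation}
The function $\psi(s)=|z+sh|^p$ is $C^1$, and with at most one exceptional
$s$,
\begin{equation}\label{second}
\psi''(s)=p\big(1+(p-2)\cos^2\theta\big)\,|z+sh|^{p-2}|h|^2,
\end{equation}
where $\theta$ is the angle between $z+sh$ and $h$. As $p-2>-1$,
(\ref{segment}) shows that $\psi''$ is integrable on $[0,1]$, and so
$R(z,h)=\int_0^1(1-s)\psi''(s)\,ds$. The factor $1+(p-2)\cos^2\theta$ lies
between $1$ and $p-1$. It therefore remains to bound
\[ I=\int_0^1(1-s)|z+sh|^{p-2}\,ds \]
above and below, which we do by (\ref{segment}). If $p\le2$, then
\[ \frac12\le I\le2\int_0^1|s-s_0|^{p-2}\,ds\le\frac4{p-1}. \]
If $p>2$, then $8^{-p}\le I\le\frac12$, because the points
$s\in[0,\frac34]$ with $|s-s_0|\ge\frac14$ form a set of measure at least
$\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p single}]
The variable $|Z_{k-1}|^{p-2}Z_{k-1}\cdot h_k$ is integrable by H\"older's
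inequality, and has mean zero by the martingale property. Hence
$ER(Z_{k-1},h_k)=E|Z_k|^p-E|Z_{k-1}|^p$, and
\begin{equation}\label{telescope}
E|Z_n|^p=\sum_{k=1}^nER(Z_{k-1},h_k).
\end{equation}
Now apply Lemma~\ref{l taylor} to each term.
\end{proof}

\section{The General Case}\label{s general}

The hypothesis is used only through the following lemma.

\begin{lem}\label{l compare}
If \textup{(\ref{hyp})} holds and $a\ge0$ is an
$\mathcal F_{k-1}$-measurable random variable, then
$E\phi(a,|e_k|)\le E\phi(a,|d_k|)$.
\end{lem}

\begin{proof}
We first localize (\ref{hyp}), as is done in \cite{MS}. Since
$s\vee t=s+(t-s)^+$, it says that $E(|e_k|-s_k)^+\le E(|d_k|-s_k)^+$. Given
$u\ge0$ and $B\in\mathcal F_{k-1}$, take $s_k=u$ on $B$ and $s_k=m$ off
$B$, and let $m\to\infty$. Dominated convergence gives
\begin{equation}\label{weighted}
E[w\,(|e_k|-u)^+]\le E[w\,(|d_k|-u)^+]
\end{equation}
for $w=\chi_B$. By linearity and monotone convergence, (\ref{weighted})
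holds for every $\mathcal F_{k-1}$-measurable $w\ge0$.

The function $\phi(a,\cdot)$ and its first derivative vanish at $0$, so
\[ \phi(a,t)=\int_0^\infty\phi_{tt}(a,u)\,(t-u)^+\,du, \]
and here
\[ \phi_{tt}(a,u)=(a+u)^{p-4}\big(2a^2+4(p-1)au+p(p-1)u^2\big)\ge0. \]
Put $w=\phi_{tt}(a,u)$ in (\ref{weighted}) and integrate over $u>0$, using
Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
We may assume that $f_n\in L_p$. Then for $k\le n$ we have $d_k\in L_p$,
and also $e_k\in L_p$ by Lemma~\ref{l compare} with $a=0$. All sums below
run over $1\le k\le n$.

Suppose first that $p\le2$. Let $Z_k=(f_k,g_k)$, so that $h_k=(d_k,e_k)$.
Since $|h_k|^2=d_k^2+e_k^2$ and the exponent $p-2$ is not positive,
\[ \phi(|Z_{k-1}|,|h_k|)\le\phi(|f_{k-1}|,|d_k|)+\phi(|f_{k-1}|,|e_k|). \]
Apply Proposition~\ref{p single} to $(Z_k)$, Lemma~\ref{l compare} with
$a=|f_{k-1}|$, and then Proposition~\ref{p single} to $(f_k)$:
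\begin{equation}\label{small p}
E|g_n|^p\le E|Z_n|^p\le2A\sum E\phi(|f_{k-1}|,|d_k|)\le2A^2E|f_n|^p.
\end{equation}

Now suppose that $p>2$. Let $\lambda=2^{p/2}A$ and
$Z_k=(\lambda f_k,g_k)$. Since $|h_k|\ge\lambda|d_k|\ge|d_k|$ and the
exponent $p-2$ is positive,
\[ \phi(|Z_{k-1}|,|h_k|)\ge\lambda^2\phi(|g_{k-1}|,|d_k|). \]
Apply Proposition~\ref{p single} to $(g_k)$, Lemma~\ref{l compare} with
$a=|g_{k-1}|$, and then Proposition~\ref{p single} to $(Z_k)$:
\begin{equation}\label{large p}
E|g_n|^p\le A\sum E\phi(|g_{k-1}|,|d_k|)\le\frac{A^2}{\lambda^2}E|Z_n|^p
=2^{-p}E|Z_n|^p.
\end{equation}
Thus $2\|g_n\|_p\le\|Z_n\|_p\le\lambda\|f_n\|_p+\|g_n\|_p$. As $\|g_n\|_p$
is finite, we conclude that $\|g_n\|_p\le\lambda\|f_n\|_p$.
\end{proof}

\section{The Size of the Constant}\label{s const}

We repeat the argument with more precise bounds for $R$, all of them
standard. Convexity of $|z|^p$ gives $R\ge0$. From (\ref{second}) and the
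first inequality in (\ref{segment}) we get
\begin{equation}\label{easy}
R(z,h)\ge\tfrac12p(p-1)\,\phi(|z|,|h|)\qquad(p\le2).
\end{equation}
The parallelogram law and the concavity of $x^{p/2}$ give
\begin{equation}\label{parallelogram}
|z+h|^p+|z-h|^p\le2(|z|^2+|h|^2)^{p/2}\qquad(p\le2).
\end{equation}
For $p>2$ the same reasoning gives the reverse of both inequalities.

\begin{proof}[Proof of Theorem~\ref{t const}]
As before, we may assume that both martingales are in $L_p$ up to time $n$.
Let $p\le2$, $h\ne0$ and $r^2=|z|^2+|h|^2$. By (\ref{parallelogram}),
\[ R(z,h)\le R(z,h)+R(z,-h)\le2(r^p-|z|^p)\le2r^{p-2}|h|^2. \]
Since $r\ge(|z|+|h|)/\sqrt2$, this is at most $3\phi(|z|,|h|)$. With this
bound and (\ref{easy}), the constant $2A^2$ in (\ref{small p}) becomes
$12/(p(p-1))$, whose $p$th root is at most $12/(p-1)$.

Let $p>2$. Treating $t\le a/(p-1)$ and $t>a/(p-1)$ separately, we see that
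$(a+t)^{p-2}\le3a^{p-2}+(pt)^{p-2}$. So by the reverse of (\ref{easy}), the
first step of (\ref{large p}) becomes
\begin{equation}\label{split}
E|g_n|^p\le\frac{3p^2}2\sum E[|g_{k-1}|^{p-2}d_k^2]
+\frac{p^p}2\sum E|d_k|^p.
\end{equation}
We use two lower bounds for $R$:
\begin{align*}
R(z,h)&\ge\tfrac p2|z|^{p-2}|h|^2,\\
R(z,h)&\ge R(z,h)-2R(z,\tfrac h2)
=|z+h|^p+|z|^p-2|z+\tfrac h2|^p\ge2|\tfrac h2|^p.
\end{align*}
The first says that $x^{p/2}$, at $x=|z+h|^2$, lies above its tangent line
at $|z|^2$. The second follows from the reverse of (\ref{parallelogram})
for the pair $z+\frac h2$, $\frac h2$, together with
$(x+y)^{p/2}\ge x^{p/2}+y^{p/2}$.

Insert the first bound in (\ref{telescope}) for
$Z_k=(\sqrt{8p}\,f_k,g_k)$, and the second in (\ref{telescope}) for
$(f_k)$. Then (\ref{split}) and the triangle inequality in $L_{p/2}$ yield
\[ \|g_n\|_p^p\le\tfrac38\big(8p\|f_n\|_p^2+\|g_n\|_p^2\big)^{p/2}
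+\tfrac14\big(2p\|f_n\|_p\big)^p. \]
If we had $\|g_n\|_p>3p\|f_n\|_p$, division by $\|g_n\|_p^p$ would give
\[ 1\le\tfrac38\big(1+\tfrac8{9p}\big)^{p/2}+\tfrac14
\le\tfrac38\exp(\tfrac49)+\tfrac14<1, \]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} K. Bogdan, B. Dyda and T. Luks, \emph{On Hardy spaces of
local and nonlocal operators}, Hiroshima Math. J. \textbf{44} (2014),
193--215.

\bibitem{BGP} K. Bogdan, M. Gutowski and K. Pietruska-Pa{\l}uba,
\emph{Polarized Hardy--Stein identity}, arXiv:2309.09856.

\bibitem{BW} K. Bogdan and M. Wi\c{e}cek, \emph{Burkholder inequality by
Bregman divergence}, arXiv:2103.06358.

\bibitem{B1} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math.
Statist. \textbf{37} (1966), 1494--1504.

\bibitem{B2} D. L. Burkholder, \emph{Distribution function inequalities for
martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{B3} D. L. Burkholder, \emph{Boundary value problems and sharp
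inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984),
647--702.

\bibitem{H} P. Hitczenko, \emph{Comparison of moments for tangent sequences
of random variables}, Probab. Theory Related Fields \textbf{78} (1988),
223--230.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and
Stochastic Calculus}, 2nd ed., Springer, New York, 1991.

\bibitem{KW} S. Kwapie\'n and W. A. Woyczy\'nski, \emph{Random Series and
Stochastic Integrals: Single and Multiple}, Birkh\"auser, Boston, 1992.

\bibitem{MS} S. Montgomery-Smith and S.-C. Shen, \emph{An extension to the
strong domination martingale inequality}, arXiv:math/0107120 (also listed
as \emph{An extension to the tangent sequence martingale inequality}).

\bibitem{O} A. Os\c{e}kowski, \emph{Inequalities for dominated
martingales}, Bernoulli \textbf{13} (2007), 54--79.

\bibitem{Z} J. Zinn, \emph{Comparison of martingale difference sequences},
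Probability in Banach Spaces V, Lecture Notes in Math. 1153, Springer,
Berlin, 1985, 453--457.

\end{thebibliography}

\end{document}
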